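# The Axler–Chang–Sarason–Volberg theorem on the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize compactness of the semi-commutator $T_fT_g-T_{fg}$ on the Hardy space of the polydisc, for arbitrary bounded symbols and in every dimension. This answers the main question of Gu and Zheng's 1996 paper on the bidisc. The criterion consists of an algebraic condition on slices and a test of two small Hankel operators on reproducing kernels. We also show that the test admits no power-type estimate, and that it fails for sums of three semi-commutators.

## 1. Introduction

Let $m$ be normalized Haar measure on $\mathbb T^n$. Let $P_j$ be the Riesz projection in the variable $\zeta_j$, and put
$$Q_j=I-P_j,\qquad P=P_1\cdots P_n,\qquad Q=Q_1\cdots Q_n .$$
A function $a$ is *analytic in $\zeta_j$* if $Q_ja=0$. For $g\in L^\infty(\mathbb T^n)$, the Toeplitz and small Hankel operators on $H^2=PL^2(\mathbb T^n)$ are
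$$T_g\phi=P(g\phi),\qquad h_g\phi=Q(g\phi).$$
We write $S=S(f,g)=T_fT_g-T_{fg}$. The normalized reproducing kernel is
$$k_z(\zeta)=\prod_j\frac{(1-|z_j|^2)^{1/2}}{1-\bar z_j\zeta_j},\qquad z\in\mathbb D^n,$$
and $z\to\partial\mathbb D^n$ means $\max_j|z_j|\to1$.

### Previous results

For $n=1$, Axler, Chang and Sarason [1] and Volberg [15] proved that $S$ is compact if and only if $H^\infty[\bar f]\cap H^\infty[g]\subset H^\infty+C$. Zheng [20] showed that this is equivalent to $\|h_{\bar f}k_z\|\,\|h_gk_z\|\to0$.

Gu and Zheng [11] asked when $S$ is compact on the bidisc. They determined when $S=0$, found a necessary condition for compactness, and settled the case $f=f_1(\zeta_1)f_2(\zeta_2)$, $g=g_1(\zeta_1)g_2(\zeta_2)$. Ding [8] solved the two-factor zero-product problem on the polydisc. He also showed that a compact semi-commutator with pluriharmonic symbols is zero.

Later work treats exact identities between Toeplitz products [9, 18] and compact products of inner projections [19]. On the sphere, the direct analogue of Zheng's condition is not necessary [17]. To my knowledge, no compactness criterion for general bounded symbols on the polydisc was known for any $n\ge2$.

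### New results

**Theorem 1.** *Let $n\ge2$ and $f,g\in L^\infty(\mathbb T^n)$. Then $T_fT_g-T_{fg}$ is compact if and only if both of the following hold.*

*(i) Whenever $i\ne j$, for almost every $\xi\in\mathbb T$ at least one of $\bar f$ and $g$ is analytic in $\zeta_j$ on the slice $\{\zeta_i=\xi\}$.*

*(ii) $\|h_{\bar f}k_z\|\,\|h_gk_z\|\to0$ as $z\to\partial\mathbb D^n$.*

For $n=2$, condition (i) is the necessary condition of Gu and Zheng. A Bergman space counterpart appears in [7].

Condition (ii) is explicit in the symbols. The number $\|h_gk_z\|$ is the distance in $L^2(|k_z|^2dm)$ from $g$ to the sums $a_1+\dots+a_n$ with $a_j$ analytic in $\zeta_j$. For product symbols it is the product of the one-variable quantities, which is what the proof of [11, Theorem 3] uses.

The criterion is uniform in the symbols. Let $\kappa$ be the supremum of $\|h_{\bar f}k_z\|\,\|h_gk_z\|$ over $\mathbb D^n$, and let $\kappa_e$ be its upper limit as $z\to\partial\mathbb D^n$. Write $\|\cdot\|_e$ for the essential norm.

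**Theorem 2.** *Let $n\ge 2$. For every $\eta>0$ there is $\varepsilon=\varepsilon(n,\eta)>0$ with the following property. If $\|f\|_\infty,\|g\|_\infty\le1$ and (i) holds, then*
$$\kappa_e<\varepsilon\ \Rightarrow\ \|S\|_e\le\eta,\qquad \kappa<\varepsilon\ \Rightarrow\ \|S\|\le\eta .$$
*Conversely, (i) implies $\kappa_e\le2^n\|S\|_e$ and $\kappa\le2^n\|S\|$.*

**Corollary 3.** *The product $T_fT_g$ is a compact perturbation of a Toeplitz operator if and only if (i) and (ii) hold. It is compact if and only if, in addition, $fg=0$. If one of $f,g$ is continuous, (ii) may be omitted.*

In two parameters, kernel tests usually fail because of Carleson's counterexample [5]. The next theorem shows that this obstruction is present here as well. Let
$$b_j(\zeta)=\frac{z_j-\zeta_j}{1-\bar z_j\zeta_j},\qquad b_z=(b_1,\dots,b_n),$$
and let $\Theta_z$ be the composition of the $n$ commuting maps $X\mapsto X-T_{b_j}^*XT_{b_j}$. By a *slice* of a sum of semi-commutators we mean the operator obtained by restricting all symbols to a slice $\{\zeta_i=\xi\}$.

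By Section 2, Theorem 1 says that $S$ is compact exactly when almost all its slices vanish and $\|\Theta_zS\|\to0$. On the disc, the test $\|\Theta_zX\|\to0$ characterizes compactness of every finite sum $X$ of semi-commutators [12, 14].

**Theorem 4.** *Let $n=2$.*

*(a) There is $c>0$ such that, for every small $\varepsilon>0$, there are $f,g$ bounded by $1$ and satisfying (i), with $\kappa\le2\varepsilon$ and $\|S\|\ge c\,(\log\frac1\varepsilon)^{-2}$. Thus no estimate $\|S\|\le C\kappa^\gamma$ with $\gamma>0$ holds.*

*(b) There is a noncompact sum $X$ of three semi-commutators such that almost all slices of $X$ vanish and $\|\Theta_zX\|\to0$ as $z\to\partial\mathbb D^2$.*

### Method

Condition (i) forces certain one-variable functions to vanish on fixed subsets of the circle. A Caccioppoli inequality then replaces Littlewood–Paley measure by a Carleson measure, one variable at a time. The result is a *product* of one-variable Carleson measures, for which Carleson's obstruction does not arise. Each step loses a cancellation that the next step needs, and we restore it with the quenching function of Carleman, Goluzin and Krylov.

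Throughout, $u=\bar f$, and $a[z]=\int a|k_z|^2dm$ is the Poisson extension of $a$. Constants $C,c$ depend at most on $n$.

## 2. Necessity

**Lemma 5.** *If $S$ is compact, then (i) holds. If (i) holds, then $S=(-1)^nh_u^*h_g$.*

*Proof.* Regard $S$ as the operator $PfPgP-PfgP$ on $L^2$. Let $M$ be multiplication by $\zeta_i$. As $N\to\infty$, we have $M^N\to0$ weakly and $M^{-N}PM^N\to P':=\prod_{j\ne i}P_j$ strongly. If $S$ is compact, then $M^{-N}SM^N\to0$ strongly, so
$$P'fP'gP'=P'fgP'.$$
Apply this identity to the countably many monomials in the variables other than $\zeta_i$. It follows that $T_fT_g=T_{fg}$ on almost every slice $\{\zeta_i=\xi\}$.

On such a slice we argue as in [11]. Write $f=\sum f_l\zeta_j^l$ and $g=\sum g_l\zeta_j^l$, where the coefficients are bounded functions of the remaining $n-2$ variables. With respect to powers of $\zeta_j$, the operator $T_fT_g$ has block entries
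$$\sum_{s\ge0}T_{f_{l-s}}T_{g_{s-r}}\qquad(l,r\ge0),$$
while $T_{fg}$ has constant diagonals. Subtracting entry $(l-1,r-1)$ from entry $(l,r)$ gives $T_{f_l}T_{g_{-r}}=0$ for all $l,r\ge1$.

A product of two Toeplitz operators on the Hardy space of a polydisc vanishes only if one symbol vanishes [4, 8]. (For $n=2$ the factors are scalars.) Hence either $f_l=0$ for all $l\ge1$, or $g_{-r}=0$ for all $r\ge1$. This is (i).

Now assume (i). Put $Q_J=\prod_{j\in J}Q_j$. Expanding $P=\prod(I-Q_j)$ gives, for $\phi,\psi\in H^2$,
$$\langle S\phi,\psi\rangle=\sum_{J\ne\emptyset}(-1)^{|J|}\langle Q_J(g\phi),Q_J(u\psi)\rangle .$$
If $J\neq\{1,\dots,n\}$, choose $i\notin J$ and $j\in J$. On almost every slice $\{\zeta_i=\xi\}$, one of $g\phi$ and $u\psi$ is analytic in $\zeta_j$, and so is annihilated by $Q_J$. Only the term $J=\{1,\dots,n\}$ remains. ∎

The same expansion, applied on a slice, shows that (i) makes almost all slices of $S$ vanish.

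The next lemma is the several-variable form of an identity from [20].

**Lemma 6.** *For all $u,g\in L^\infty$,*
$$\|\Theta_z(h_u^*h_g)\|=\|h_uk_z\|\,\|h_gk_z\|.$$
*If $K$ is compact, then $\|\Theta_zK\|\to0$ as $z\to\partial\mathbb D^n$.*

*Proof.* For any operator $Y$ on $L^2$ we have $T_{b_j}^*(P\bar uYg)T_{b_j}=P\bar u(\bar b_jYb_j)g$ on $H^2$. In one variable,
$$Q_j-\bar b_jQ_jb_j=\bar b_jP_jb_j-P_j$$
is the projection onto the span of $\bar b_jk_{z_j}=-\overline{\zeta_jk_{z_j}}$.

Let $Va=\overline{\zeta_1\cdots\zeta_na}$. This is an antiunitary operator with $PV=VQ$. We obtain
$$\Theta_z(h_u^*h_g)\phi=\langle g\phi,Vk_z\rangle P(\bar uVk_z)=\langle\phi,Vh_gk_z\rangle Vh_uk_z,$$
which proves the first claim.

If $z_j\to\xi\in\mathbb T$, then $b_j\to\xi$ boundedly almost everywhere. Thus $T_{b_j}^*\to\bar\xi I$ strongly, and $T_{b_j}^*KT_{b_j}\to K$ in norm. The second claim follows by passing to subsequences. ∎

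Since $\|\Theta_z\|\le2^n$, these lemmas prove necessity in Theorem 1 and the converse inequalities in Theorem 2.

## 3. Three estimates on the disc

In this section $n=1$, and functions on $\mathbb T$ are identified with their Poisson extensions. Put
$$d\nu=\frac1{2\pi}\log\frac1{|z|}\,dA,\qquad D_za=2\frac{\partial a[z]}{\partial\bar z},$$
where $dA$ is area measure. The functional $D_z$ annihilates $H^2$. Moreover $|D_za|^2\le2|\nabla a|^2$, and
$$\int_{\mathbb D}|D_za|^2d\nu=\|Qa\|_2^2. \tag{1}$$

Suppose that $F\ge0$ is $C^2$ on $\mathbb D$ and that $\Delta F\ge X-Y$, with $X,Y\ge0$ continuous. Green's formula on $r\mathbb D$ and monotone convergence give
$$\int X\,d\nu\le\int Y\,d\nu+\liminf_{r\to1}\int_{\mathbb T}F(r\zeta)\,dm. \tag{2}$$

The first estimate is a standard form of Uchiyama's lemma.

**Lemma 7.** *Let $v\in C^2(\mathbb D)$ be subharmonic with $0\le v\le1$. For $1<p<\infty$,*
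$$\int|a[z]|^p\,\Delta v\,d\nu\le C_p\|a\|_p^p .$$

*Proof.* For holomorphic $H$,
$$\Delta(e^v|H|^2)=e^v\big(|H|^2\Delta v+4|H'+H\partial v|^2\big)\ge|H|^2\Delta v.$$
By (2), $\int|H|^2\Delta v\,d\nu\le e\|H\|_{H^2}^2$. For $a\neq0$, take $H=\Phi^{p/2}$, where $\Phi$ is holomorphic, $\operatorname{Re}\Phi(z)=|a|[z]$ and $\Phi(0)>0$. The theorem of M. Riesz gives $\|\Phi\|_p\le C_p\|a\|_p$. ∎

Fix a measurable set $B\subset\mathbb T$ and put $\beta(z)=1_B[z]$. No constant below depends on $B$. The second estimate is a weighted Littlewood–Paley inequality in the spirit of Wilson [16].

**Lemma 8.** *If $a\in L^2(\mathbb T)$ vanishes outside $B$ and $\delta>0$, then*
$$\int_{\{\beta\le\delta\}}|D_za|^2d\nu\le3\delta^{1/3}\|a\|_2^2.$$

*Proof.* Put $w=\beta+\delta$, $x=|\nabla a|$ and $y=|a||\nabla w|/w$. Since $a$ and $w$ are harmonic,
$$\Delta(|a|^2w^{-1/3})\ge w^{-1/3}\big(2x^2-\tfrac43xy+\tfrac49y^2\big)\ge w^{-1/3}x^2 .$$
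The boundary term in (2) is $\int|a|^2(1_B+\delta)^{-1/3}dm\le\|a\|_2^2$. Finally, $w\le2\delta$ on $\{\beta\le\delta\}$, and $2\cdot2^{1/3}<3$. ∎

For the third estimate, put
$$d\mu=|\nabla\beta|^2d\nu=\tfrac12\Delta(\beta^2)\,d\nu .$$
Given $t>0$, let $O$ be an outer function with $|O(z)|=e^{t\beta(z)}$. Define
$$\ell_za=\int_{\mathbb T}a(\zeta)\Big(1-\frac{O(\zeta)}{O(z)}\Big)|k_z(\zeta)|^2dm=a[z]-\frac{(aO)[z]}{O(z)}.$$
Like $D_z$, the functional $\ell_z$ annihilates $H^2$. Also $|\ell_za|\le2e^t\,|a|[z]$. Lemma 7 therefore gives
$$\int|a[z]|^pd\mu\le C_p\|a\|_p^p,\qquad \int|\ell_za|^2d\mu\le Ce^{2t}\|a\|_2^2. \tag{3}$$

**Lemma 9.** *Let $\chi\in C^2(\mathbb D)$ satisfy $0\le\chi\le1$ and $\Delta\chi\ge L|\nabla\chi|^2$, where $L>0$. If $a\in L^2(\mathbb T)$ vanishes on $B$, then*
$$\int|D_za|^2\chi^2\beta^2d\nu\le C\int|\ell_za|^2\chi^2d\mu+C\big(t^{-2}+L^{-1}\big)\|a\|_2^2 .$$

*Proof.* Put $w=\beta\chi$ and $W=\chi^2|\nabla\beta|^2+|\nabla\chi|^2$. Then $|\nabla w|^2\le2W$. Since $\Delta\beta=0$ and $\Delta\chi\ge0$,
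$$\Delta(w^2)\ge2w\Delta w\ge4\beta\chi\,\nabla\beta\cdot\nabla\chi\ge-2W.$$
Consequently
$$\begin{aligned}\Delta(|a|^2w^2)&\ge2w^2|\nabla a|^2-8w|\nabla a|\,|a|\,|\nabla w|-2W|a|^2\\&\ge w^2|\nabla a|^2-34W|a|^2 .\end{aligned}$$
The boundary term in (2) is at most $\int_B|a|^2dm=0$. Hence
$$\int|\nabla a|^2\chi^2\beta^2d\nu\le34\int|a[z]|^2\chi^2d\mu+34\int|a[z]|^2|\nabla\chi|^2d\nu .$$
By Lemma 7 with $v=\chi$, the last integral is at most $CL^{-1}\|a\|_2^2$.

It remains to replace $a[z]$ by $\ell_za$ in the first integral on the right. By Lemma 7 with $v=e^{-2t\beta}$,
$$\int|a[z]-\ell_za|^2d\mu=\frac1{4t^2}\int|(aO)[z]|^2\,\Delta(e^{-2t\beta})\,d\nu\le Ct^{-2}\|aO\|_2^2 .$$
We have $\|aO\|_2=\|a\|_2$, because $a=0$ on $B$ and $|O|=1$ on $\mathbb T\setminus B$. ∎

Neither $\ell_z$ nor $\mu$ depends on $\chi$. This is what allows Lemma 9 to be iterated when $\chi$ depends on several variables.

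## 4. The main estimate

Return to $n\ge2$, and put $\rho_g(z)=\|h_gk_z\|^2$. The map $a\mapsto k_z\cdot(a\circ b_z)$ is unitary and commutes with every $P_j$, and $b_z$ is an involution. Therefore
$$\rho_g(z)=\|Q(g\circ b_z)\|_2^2 . \tag{4}$$

The function $\rho_g$ is smooth and *superharmonic in each variable*. To see this, fix $z_2,\dots,z_n$. Regard $G=Q(gk_{z_2}\cdots k_{z_n})$ as a co-analytic function of $\zeta_1$ with values in $L^2(\mathbb T^{n-1})$. Then
$$h_gk_z=Q_1(Gk_{z_1})=(G-G[z_1])k_{z_1}.$$
So $\rho_g=(\|G\|^2)[z_1]-\|G[z_1]\|^2$, which is a harmonic function minus a subharmonic one.

Let $\mathbf D_z=D_{z_1}\cdots D_{z_n}$, where $D_{z_j}$ acts in $\zeta_j$. By (1) and polarization,
$$\langle Qa,Qa'\rangle=\int_{\mathbb D^n}\mathbf D_za\;\overline{\mathbf D_za'}\,d\nu^n. \tag{5}$$

Let $B_1,\dots,B_n\subset\mathbb T$ be measurable, and put $\beta_i=1_{B_i}[z_i]$. Call $g$ *adapted to* $(B_1,\dots,B_n)$ if for each $i$ there is $j\ne i$ such that $g$ is analytic in $\zeta_j$ on the slice $\{\zeta_i=\xi\}$ for almost every $\xi\in B_i$. In that case $g\phi$ is also adapted, for every $\phi\in H^2$.

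**Proposition 10.** *For every $\eta>0$ there is $\varepsilon=\varepsilon(n,\eta)>0$ with the following property. If $\|g\|_\infty\le1$ and $g$ is adapted to $(B_1,\dots,B_n)$, then*
$$\int_{\{\rho_g\le\varepsilon\}}|\mathbf D_z(g\phi)|^2\,\beta_1^2\cdots\beta_n^2\,d\nu^n\le\eta\|\phi\|_2^2\qquad(\phi\in H^2).$$

*Proof.* Assume $\|\phi\|_2=1$ and $0<\varepsilon\le\frac12$, and write $\rho=\rho_g$.

*Step 1: a cutoff.* Put
$$L=\log\frac2\varepsilon,\qquad\chi=\frac1L\log\frac2{\rho+\varepsilon}.$$
Since $0\le\rho\le1$, we have $0\le\chi\le1$. Also $\chi\ge\frac12$ where $\rho\le\varepsilon$. In each variable separately, superharmonicity of $\rho$ gives
$$\Delta\chi=\frac1L\Big(\frac{|\nabla\rho|^2}{(\rho+\varepsilon)^2}-\frac{\Delta\rho}{\rho+\varepsilon}\Big)\ge L|\nabla\chi|^2 .$$
Since $s^{1/2}\log^2(2/s)$ is bounded on $(0,2]$,
$$\rho^{1/2}\chi^2\le CL^{-2}. \tag{6}$$

*Step 2: iteration.* Let $t_1,\dots,t_n>0$ be parameters. Put $\tau_0=0$ and $\tau_i=t_1+\dots+t_i$. Let $O_i$, $\mu_i$ and $\ell_{z_i}$ be the objects of Section 3 built from $B_i$ and $t_i$, with $\ell_{z_i}$ acting in $\zeta_i$. All our functionals are integrals against bounded kernels, so functionals in different variables commute.

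For $0\le i\le n$, define
$$I_i=\int_{\mathbb D^n}\big|\ell_{z_1}\cdots\ell_{z_i}D_{z_{i+1}}\cdots D_{z_n}(g\phi)\big|^2\chi^2\prod_{j\le i}d\mu_j(z_j)\prod_{j>i}\beta_j^2\,d\nu(z_j).$$
The integral in the proposition is at most $4I_0$.

Fix $i\ge1$ and all $z_j$ with $j\ne i$. Consider the following function of the single variable $\zeta_i$:
$$a=\ell_{z_1}\cdots\ell_{z_{i-1}}D_{z_{i+1}}\cdots D_{z_n}(g\phi)\in L^2(\mathbb T).$$
It vanishes almost everywhere on $B_i$. Indeed, on the corresponding slices $g\phi$ is analytic in some $\zeta_j$ with $j\neq i$, and the functional acting in $\zeta_j$ annihilates it.

Apply Lemma 9 to $a$ in the variable $z_i$, and integrate over the other variables. For the error term, (1) and (3), used one variable at a time, give
$$\int\|a\|_2^2\prod_{j<i}d\mu_j\prod_{j>i}d\nu\le Ce^{2\tau_{i-1}}.$$
We conclude that
$$I_{i-1}\le CI_i+C\big(t_i^{-2}+L^{-1}\big)e^{2\tau_{i-1}}. \tag{7}$$

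*Step 3: the last integral.* Fix $z$ and put
$$\Phi=\Big(\phi\prod_j\Big(1-\frac{O_j(\zeta_j)}{O_j(z_j)}\Big)\Big)\circ b_z .$$
This function belongs to $H^2$ and vanishes on every coordinate hyperplane. Thus $\Phi\in\zeta_1\cdots\zeta_nH^2$. A change of variables gives
$$\ell_{z_1}\cdots\ell_{z_n}(g\phi)=\int(g\circ b_z)\Phi\,dm=\int Q(g\circ b_z)\,\Phi\,dm$$
and
$$\|\Phi\|_{3/2}\le2^ne^{\tau_n}\big(|\phi|^{3/2}[z]\big)^{2/3}.$$
Since $Q$ is bounded on $L^6(\mathbb T^n)$, identity (4) yields
$$\|Q(g\circ b_z)\|_3\le\|Q(g\circ b_z)\|_2^{1/2}\,\|Q(g\circ b_z)\|_6^{1/2}\le C\rho(z)^{1/4}.$$
By Hölder's inequality and (6),
$$I_n\le Ce^{2\tau_n}L^{-2}\int\big(|\phi|^{3/2}[z]\big)^{4/3}d\mu_1\cdots d\mu_n\le Ce^{2\tau_n}L^{-2}. \tag{8}$$
The last inequality is (3) with $p=4/3$, applied in each variable in turn.

*Step 4: choice of parameters.* Given $N\ge1$, define successively $t_i=Ne^{\tau_{i-1}}$. Then $\tau_n$ depends only on $n$ and $N$. Since $L\ge1$, estimates (7) and (8) give
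$$I_0\le C\big(N^{-2}+e^{2\tau_n}L^{-1}\big).$$
Choose $N$ large and then $\varepsilon$ small, so that $4I_0\le\eta$. ∎

## 5. Sufficiency

**Proof of Theorems 1 and 2.** Assume that $\|f\|_\infty,\|g\|_\infty\le1$ and that (i) holds. For each $i$, choose some $j\ne i$. Let $B_i$ be the measurable set of those $\xi$ for which $g$ is analytic in $\zeta_j$ on $\{\zeta_i=\xi\}$. Then $g$ is adapted to $(B_1,\dots,B_n)$. By (i), $u$ is adapted to the complements of these sets.

For measurable $E\subset\mathbb D^n$, define $S_E$ by
$$\langle S_E\phi,\psi\rangle=(-1)^n\int_E\mathbf D_z(g\phi)\,\overline{\mathbf D_z(u\psi)}\,d\nu^n .$$
By Lemma 5 and (5), $S=S_{\mathbb D^n}$. If $E$ is compact, then $S_E$ is the integral of a norm-continuous family of operators of rank at most one against a finite measure. So $S_E$ is compact.

Put
$$N_g(E)=\sup_{\phi\in H^2,\ \|\phi\|_2=1}\int_E|\mathbf D_z(g\phi)|^2d\nu^n\le1.$$
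The Cauchy–Schwarz inequality gives
$$\|S_E\|^2\le\min\{N_g(E),N_u(E)\}. \tag{9}$$

Let $0<\delta<1$, and take $\varepsilon$ from Proposition 10 with $\eta=\delta^{2n+1}$. Suppose that $\kappa_e<\varepsilon$. Then $\min(\rho_g,\rho_u)\le\varepsilon$ outside some compact set $K\subset\mathbb D^n$. If $\kappa<\varepsilon$, we may take $K=\emptyset$. The complement of $K$ is covered by the following $2n+2$ sets.

1. The sets $\{\beta_i\le\delta\}$. The function $\prod_{j\ne i}D_{z_j}(u\psi)$ of $\zeta_i$ vanishes outside $B_i$. Lemma 8 in $z_i$ and (1) in the other variables give $N_u\le3\delta^{1/3}$.
2. The sets $\{1-\beta_i\le\delta\}$. In the same way, $N_g\le3\delta^{1/3}$.
3. The set $\{\rho_g\le\varepsilon,\ \beta_i>\delta\text{ for all }i\}$. Proposition 10 gives $N_g\le\delta$.
4. The set $\{\rho_u\le\varepsilon,\ 1-\beta_i>\delta\text{ for all }i\}$. Proposition 10 gives $N_u\le\delta$.

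Partition $\mathbb D^n\setminus K$ into subsets of these sets and apply (9). This gives
$$\|S-S_K\|\le(2n+2)\sqrt3\,\delta^{1/6}.$$
Since $\delta$ is arbitrary, Theorem 2 follows. In particular, $\kappa_e=0$ implies $\|S\|_e=0$. After scaling the symbols, this completes the proof of Theorem 1. ∎

**Proof of Corollary 3.** Suppose that $T_fT_g-T_v$ is compact. Conjugating by $(\zeta_1\cdots\zeta_n)^N$ and taking strong limits, as in Lemma 5, gives $v=fg$. The first two assertions now follow from Theorem 1.

If $a$ is a trigonometric polynomial, then $h_a$ has finite rank. Hence $h_a$ is compact for continuous $a$. Since $k_z\to0$ weakly as $z\to\partial\mathbb D^n$, condition (ii) holds whenever $f$ or $g$ is continuous. ∎

## 6. Sharpness

In this section $n=2$. It is known that reproducing kernels do not control the norms of small Hankel operators (see [10]). We need such examples with uniformly bounded symbols. We construct them directly, without the two-variable Nehari theorem, whose status is discussed in [2]. Random signs are used in a similar way in [3].

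We use two published results.

- **Carleson's example** ([5]; see also [6]). For every $\varepsilon>0$ there is a finite family $\mathcal R$ of dyadic rectangles in $\mathbb T^2$ such that $\sum_{\mathcal R}|R|=1$, $|\bigcup_{\mathcal R}R|<\varepsilon$, and $\sum_{R\in\mathcal R,\,R\subset R_0}|R|\le|R_0|$ for every dyadic rectangle $R_0$.
- **The area integral estimate** of Gundy and Stein [13]. For a holomorphic polynomial $F$, let $\mathcal AF(\zeta)^2$ be the integral of $|\partial_1\partial_2F|^2$ over the product of nontangential cones of fixed aperture at $\zeta_1$ and $\zeta_2$. Then $\|\mathcal AF\|_1\le C\|F\|_1$.

**Lemma 11.** *There is $c_0>0$ such that, for every $\varepsilon>0$, some trigonometric polynomial $a$ satisfies*
$$\|a\|_\infty\le1,\qquad\|h_a\|\ge c_0,\qquad\sup_z\|h_ak_z\|\le\varepsilon.$$

*Proof.* Take $\mathcal R$ as above. All sums over $R$ are over members of $\mathcal R$. Let $M$ be the maximum of $|\Omega|^{-1}\sum_{R\subset\Omega}|R|$ over nonempty unions $\Omega$ of members of $\mathcal R$, attained at $\Omega_0$. Then $M>1/\varepsilon$. With $\alpha_R=(|R|/M)^{1/2}$, we have
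$$\sum_{R\subset\Omega}\alpha_R^2\le|\Omega|,\qquad\sum_{R\subset\Omega_0}\alpha_R^2=|\Omega_0|,\qquad\sum_{R\subset R_0}\alpha_R^2\le\varepsilon|R_0| \tag{10}$$
for all such unions $\Omega$ and all dyadic rectangles $R_0$.

For a dyadic arc $I$ of normalized length $|I|$, let $\lambda_I$ be the point of modulus $1-|I|/2$ on the radius through its midpoint. The discs $U_I$ with centre $\lambda_I$ and radius $|I|/8$ are disjoint. For $R=I\times J$, put $\lambda_R=(\lambda_I,\lambda_J)$ and
$$w_I(\zeta)=\frac{(1-|\lambda_I|^2)^{3/2}\,\bar\zeta}{(1-\lambda_I\bar\zeta)^2},\qquad w_R=w_I(\zeta_1)w_J(\zeta_2).$$
For $F\in H^2$,
$$F_R:=\int Fw_R\,dm=(1-|\lambda_I|^2)^{3/2}(1-|\lambda_J|^2)^{3/2}\,\partial_1\partial_2F(\lambda_R).$$
Let $G=\sum_R\pm\alpha_Rw_R$, with signs to be chosen.

*A bounded symbol.* For a holomorphic polynomial $F$, put $\sigma=(\sum_R|F_R|^21_R/|R|)^{1/2}$. The sub-mean value inequality on $U_I\times U_J$ gives $\sigma\le C\mathcal AF$, for a sufficiently large fixed aperture.

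Let $E_l=\{\sigma>2^l\}$ for $l\in\mathbb Z$. Group the rectangles with $F_R\ne0$ according to the largest $l$ for which $|R\cap E_l|>|R|/2$. By the strong maximal theorem, the union $\Omega$ of the $l$-th group has measure at most $C|E_l|$. Summing over this group,
$$\sum\alpha_R^2\le C|E_l|,\qquad\sum|F_R|^2\le2\int_{\Omega\setminus E_{l+1}}\sigma^2dm\le C4^l|E_l|.$$
Hence
$$\Big|\int GF\,dm\Big|\le C\sum_l2^l|E_l|\le C\|F\|_1.$$
By the Hahn–Banach theorem, there is $a_0$ with $\|a_0\|_\infty\le C$ and $Qa_0=G$.

*The norm.* If $R\subset\Omega_0$, then $1_{\Omega_0}[\lambda_R]\ge c$. Split $1_{\Omega_0}$ into its four Fourier quadrants. By (10), one of the parts, $\phi\neq0$, satisfies
$$\sum_R\alpha_R^2|\phi[\lambda_R]|^2\ge c\|\phi\|_2^2.$$
The reflections $\zeta_j\mapsto\bar\zeta_j$ preserve the dyadic grid and (10). After reflecting $\mathcal R$, we may therefore assume $\phi\in H^2$.

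For $z=\lambda_R$, put $x=\zeta_1\zeta_2b_1b_2k_z$. Then $\bar x$ is a unit vector in the range of $Q$, so
$$\|h_{w_R}\phi\|\ge|(\phi x)_R|=|\lambda_I\lambda_J\,\phi(\lambda_R)|\ge\tfrac14|\phi(\lambda_R)|.$$
The average of $\|h_G\phi\|^2$ over all signs is $\sum\alpha_R^2\|h_{w_R}\phi\|^2$. Thus $\|h_G\|\ge c$ for some choice of signs.

*The kernel test.* The norm $\|h_Gk_z\|$ is the supremum of $|\int Gk_zx\,dm|$ over unit vectors $x\in\zeta_1\zeta_2H^2$. We have
$$\Big|\int Gk_zx\,dm\Big|^2\le\sum_R\alpha_R^2|k_z(\lambda_R)|^2\cdot\sum_R\frac{|(k_zx)_R|^2}{|k_z(\lambda_R)|^2}. \tag{11}$$

For the first sum, work in one variable. If $|1-\bar z\lambda_I|\asymp2^l(1-|z|)$ with $l\ge0$, then $I$ lies in one of boundedly many dyadic arcs $J$ of length comparable to $2^l(1-|z|)$. For such $I$ we have $|k_z(\lambda_I)|^2\le C2^{-l}/|J|$. Using this in both variables, together with the last inequality in (10), bounds the first sum in (11) by $C\varepsilon$.

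For the second sum, again work in one variable. The sub-mean value inequality on $U_I$ gives
$$\sum_I(1-|\lambda_I|^2)^3\Big|\frac{(k_zx)'(\lambda_I)}{k_z(\lambda_I)}\Big|^2\le C\int\Big|x'+x\frac{k_z'}{k_z}\Big|^2d\nu\le C\|x\|_2^2 .$$
The last step uses (1) and Lemma 7, since $|k_z'/k_z|^2=\frac12\Delta\big((\arg k_z)^2\big)$ and $|\arg k_z|\le\pi/2$. Taking the tensor product of two such maps $H^2\to\ell^2$ bounds the second sum in (11) by $C$. Therefore $\sup_z\|h_Gk_z\|\le C\sqrt\varepsilon$.

Finally, $h_a$ depends only on $Qa$, and $G$ is continuous. So the small Hankel operators of the Fejér means of $a_0$ converge in norm to $h_G$. Take a Fejér mean of high order, divide it by $C$, and rename $\varepsilon$. ∎

**Proof of Theorem 4(a).** Take $a$ from Lemma 11. Let $B$ be an arc of measure $1/\log\frac1\varepsilon$. Let $o$ be the outer function with modulus $\varepsilon$ on $B$ and $1$ elsewhere, normalized so that $o(0)=\varepsilon^{m(B)}=e^{-1}$. Put
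$$B_N=\{\xi:\xi^N\in B\},\qquad o_N=o(\zeta_1^N)\,o(\zeta_2^N),$$
$$g=a\,o_N1_{B_N^c\times B_N^c},\qquad u=\bar f=\bar\zeta_1^N\bar\zeta_2^N1_{B_N\times B_N}.$$
On every slice one of these symbols vanishes, so (i) holds. We have $\|g-ao_N\|_\infty\le\varepsilon$ and $h_{ao_N}\phi=Q(o_Nh_a\phi)$. Hence $\kappa\le2\varepsilon$.

Choose a unit vector $\phi$ such that $v=h_a\phi$ has norm at least $c_0$. The function $v$ is a trigonometric polynomial. So for large $N$ we have $Q(o_Nv)=e^{-2}v$, and $\psi=\zeta_1^N\zeta_2^Nv$ belongs to the unit ball of $H^2$. By Lemma 5,
$$\|S\|\ge|\langle h_g\phi,u\psi\rangle|\ge e^{-2}\int_{B_N\times B_N}|v|^2dm-\varepsilon .$$
As $N\to\infty$, the integral tends to $m(B)^2\|v\|_2^2\ge c_0^2(\log\frac1\varepsilon)^{-2}$. This proves the claim for small $\varepsilon$. ∎

**Proof of Theorem 4(b).** For an inner function $\theta$ on $\mathbb D$, put
$$g_j=\overline{\theta(\zeta_j)},\qquad g=g_1g_2,\qquad \Pi_\theta=h_gh_g^*=\prod_{j=1}^2\big(g_jP_j\bar g_j-P_j\big).$$
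The operator $\Pi_\theta$ is an orthogonal projection. It increases when $\theta$ is multiplied by an inner function, and $\Pi_{\zeta^N}\to Q$ strongly.

*Building blocks.* For each $l\ge1$, take $a$ from Lemma 11 with $\varepsilon=2^{-l}$. Replace it by
$$a(\zeta_1,\zeta_2)-a(\zeta_1,1)-a(1,\zeta_2)+a(1,1).$$
This does not change $h_a$, and the new function vanishes when $\zeta_1=1$ or $\zeta_2=1$. Cutting it off near these two circles changes it by an arbitrarily small amount in the uniform norm. We obtain a continuous function $a_l$ supported in $J_l\times J_l$, where $J_l$ is a closed arc omitting $1$, such that
$$\|a_l\|_\infty\le4,\qquad\sup_z\|h_{a_l}k_z\|\le2^{1-l},\qquad\|\Pi_{\theta_l}h_{a_l}\|>c_0/2 \tag{12}$$
for some $\theta_l=\zeta^{N_l}$.

The bounds (12) are preserved when $\theta_l$ and both variables of $a_l$ are composed with one automorphism of $\mathbb D$. Automorphisms can move $J_l\cup\{0\}$ arbitrarily close to any given point of $\mathbb T$. We may therefore assume that the arcs $J_l$ are disjoint, and that the zeros of all the $\theta_l$ together satisfy the Blaschke condition. Let $\theta$ be the Blaschke product with these zeros.

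*Summing the blocks.* The operators $Y_l=\Pi_\theta h_{a_l}$ are compact and have norm greater than $c_0/2$. They tend to $0$ strongly, because the supports of the $a_l$ are disjoint. Choose unit vectors $\phi_l$ with $Y_l^*Y_l\phi_l=\|Y_l\|^2\phi_l$. Then $\phi_l\to0$ weakly.

Using compactness for $j<l$ and strong convergence for $j>l$, pass to a subsequence and relabel so that
$$\|Y_j\phi_l\|\le2^{-j}c_0/4\qquad(j\ne l).$$
Let $u=\sum a_l\in L^\infty$ and $X=h_u^*h_g$. Then
$$\|h_gX^*\phi_l\|=\|\Pi_\theta h_u\phi_l\|\ge c_0/4,$$
so $X$ is not compact.

On the other hand, each $h_{a_l}$ is compact. By (12) and dominated convergence,
$$\|h_uk_z\|\le\sum_l\|h_{a_l}k_z\|\to0\qquad(z\to\partial\mathbb D^2).$$
Lemma 6 gives $\|\Theta_zX\|\to0$.

Finally, for $\phi\in H^2$ we have $h_g\phi=g\phi-g_2T_{g_1}\phi-g_1T_{g_2}\phi+T_g\phi$. Therefore
$$X=S(\bar u,g_1g_2)+S(-\bar ug_2,g_1)+S(-\bar ug_1,g_2).$$
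On a slice $\{\zeta_1=\xi\}$ the function $g_1$ is constant. The second term then vanishes, and the other two cancel. The slices $\{\zeta_2=\xi\}$ are symmetric. ∎

Theorems 1 and 4(b) leave open the case of two semi-commutators, which includes the commutator $T_fT_g-T_gT_f$.
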